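\documentclass[11pt]{amsart}
\usepackage[twoside,left=3.4cm,right=3.4cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Qb}{\overline{\Q}_2}

\begin{document}

\title[Enriques surfaces times arbitrary curves]
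{The integral Hodge conjecture on the product of a very general Enriques surface and an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $S$ is a very general Enriques surface, the integral Hodge conjecture for $1$-cycles fails on $B\times S$ for every curve $B$ of genus $g\geq 1$, with a defect of order at least $2^g$. The obstruction comes from characteristic $2$, and it also applies to explicit surfaces defined over $\Q$. For an arbitrary Enriques surface, the curves for which the conjecture holds form a countable union of subvarieties of codimension at least $g$ in moduli. We give an example in which they include a non-constant family of curves of genus $2$.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section*{Introduction}

For a smooth projective complex variety $X$, let $Z^{2k}(X)$ be the group of Hodge classes in $H^{2k}(X,\Z)$ modulo the classes of algebraic cycles. The integral Hodge conjecture in codimension $k$ predicts that this group is zero. The prediction is wrong in general \cite{AH}, even for threefolds \cite{Kollar}, but Voisin \cite{Voisin} proved it for uniruled threefolds and for Calabi--Yau threefolds.

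Benoist and Ottem \cite[Theorem 0.1]{BO} discovered that $Z^4(B\times S)\neq 0$ when $S$ is an Enriques surface and $B$ is a very general curve of genus $g\geq 1$. They also noticed that some hypothesis is needed: if $E$ is the elliptic curve with $j$-invariant $0$, there are Enriques surfaces $S$ with $Z^4(E\times S)=0$ \cite[\S 3]{BO}.

Their theorem has been extended in several ways. Using a method of Gabber, Colliot-Th\'el\`ene \cite{CT} replaced $S$ by many other varieties. Shen \cite{Shen} and Kok \cite{Kok} replaced $B$ by a very general hypersurface of odd dimension, and H.~Diaz \cite{HDiaz} treated certain products of two Enriques surfaces. Alexandrou \cite{Alexandrou} found non-torsion counterexamples on products of a bielliptic surface and an elliptic curve. Closest to the present paper is the work of Huryn and Newman \cite{HN}, who give criteria for the failure of the conjecture on the product of an elliptic curve and an Enriques surface of Lieberman type. Their criteria involve a valuation of residue characteristic different from $2$. They allow the surface to degenerate, and for suitable Lieberman surfaces they apply to all elliptic curves.

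Our main result removes every hypothesis on the curve, in all genera at once, for a very general surface. Curves are smooth, projective and connected unless otherwise stated.

\begin{thm}\label{main}
Let $S$ be a very general complex Enriques surface. Then the integral Hodge conjecture for $1$-cycles fails on $B\times S$ for every complex curve $B$ of genus $g\geq 1$. More precisely, $Z^4(B\times S)\simeq(\Z/2)^r$ with $g\leq r\leq 2g$.
\end{thm}

The curve is allowed to depend on $S$ in any way. It may for instance lie on $S$. The same conclusion holds for surfaces given by explicit equations.

\begin{thm}\label{explicit}
Let $F=\sum a_{ij}x^iz^j$ be a polynomial with integer coefficients, where $0\leq i,j\leq 4$ and $i+j$ is even. Assume that the curve of bidegree $(4,4)$ that it defines in $\bP^1\times\bP^1$ has at most simple singularities, and that
$$F\equiv (x^2-1)^2(z^2-1)^2 \pmod{2^{10}}.$$
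Let $S$ be the Enriques surface obtained by resolving the quotient of $w^2=F(x,z)$ by $(x,z,w)\mapsto(-x,-z,-w)$. Then the conclusion of Theorem \ref{main} holds for $S$.
\end{thm}

One may take $F=P(x)P(z)$ with $P(x)=(x^2-1)^2+1024$. The method also applies when the second factor has higher dimension.

\begin{cor}\label{higher}
Let $S$ be as in Theorem \ref{main} or Theorem \ref{explicit}. Let $Y$ be a smooth projective complex variety that has a non-zero odd Betti number, or $2$-torsion in its integral cohomology. Then $Y\times S$ carries a non-algebraic $2$-torsion cohomology class of even degree.
\end{cor}

This covers every smooth hypersurface of odd dimension and degree at least $3$.

We then ask what survives of Theorem \ref{main} for an arbitrary Enriques surface $S$. Let $M_g$ be the moduli space of curves of genus $g$, with the convention that $M_1$ is the $j$-line. Let $\Sigma_g(S)\subset M_g$ be the set of curves $B$ such that $Z^4(B\times S)=0$. The theorem of Benoist and Ottem says that $\Sigma_g(S)$ lies in a countable union of proper subvarieties, and Theorem \ref{main} says that it is empty for very general $S$. One might hope that it is empty for general $S$, and countable for every $S$. Both statements are false.

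\begin{thm}\label{exceptional}
\leavevmode
\begin{enumerate}[(i)]
\item For every Enriques surface $S$ and every $g\geq 1$, the set $\Sigma_g(S)$ is a countable union of closed subvarieties of $M_g$ of codimension at least $g$.
\item The Enriques surfaces $S$ with $\Sigma_1(S)\neq\emptyset$ are dense in their moduli space, for the Euclidean topology.
\item There is an Enriques surface $S$ such that $\Sigma_2(S)$ contains the non-constant family of curves $y^2=v(3v^4-8v^3+6v^2-s)$, where $s\in\C\setminus\{0,1\}$.
\end{enumerate}
\end{thm}

By (ii), the hypothesis of Theorem \ref{main} cannot be weakened to a Zariski open condition. By (ii) and (iii), the bound in (i) is optimal for $g\leq 2$. We do not determine the optimal bound for $g\geq 3$; see Remark \ref{dimension}.

\vspace{1em}

Here is the idea of the proof of Theorem \ref{main}. By \cite{BO}, the issue is to decide which classes in $H^1(B,\Z/2)$ are induced from the K3 cover of $S$ by a correspondence. We prove that these classes form an isotropic subspace for the cup product. In Section \ref{sec1}, we compose correspondences to eliminate $B$, which reduces the claim to a statement about curves in $S\times S$. In Section \ref{sec2}, we prove this statement by reducing $S$ modulo $2$ in such a way that its K3 cover remains \'etale. The relevant cup product then lies in the group $H^2(-,\Z/2)$ of a proper curve in characteristic $2$, and this group vanishes. Theorem \ref{exceptional} is proved in Sections \ref{sec3} and \ref{sec4}.

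The use of reduction modulo $p$ to constrain cycles with $\Z/p$ coefficients goes back to Bloch and Esnault \cite{BE}. Degenerations of the Enriques factor of a product, in residue characteristic different from $2$, appear in the work of Schreieder \cite{Schreieder} and of Alexandrou and Zhou \cite{AZ} on torsion cycles, as well as in \cite{HN}. Part (i) of Theorem \ref{exceptional} combines the degeneration argument of \cite{BO} with a theorem of S.~Diaz \cite{SDiaz}, and part (ii) builds on the example of \cite[\S 3]{BO}.

\section{Classes induced by the K3 cover}\label{sec1}

Let $S$ be a complex Enriques surface, and let $\alpha\in H^1(S,\Z/2)$ be the class of its K3 cover. Recall that $H^2(S,\Z)$ is generated by divisors and that $H^3(S,\Z)=\Z/2$. The generator of $H^3(S,\Z)$ reduces to the generator $\theta$ of $H^3(S,\Z/2)$, and $\alpha\smile\theta\neq 0$ by Poincar\'e duality.

Let $Y$ be a smooth projective connected variety of dimension $d$, and let $i$ be an odd integer. For $\omega\in H^{i+3}(Y\times S,\Z)$ with reduction $\overline\omega$ modulo $2$, we set
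$$\omega^*\alpha=p_{1*}(\overline\omega\smile p_2^*\alpha)\in H^i(Y,\Z/2).$$
We write $A^i(Y)\subset H^i(Y,\Z/2)$ for the subgroup of classes $\Gamma^*\alpha$, where $\Gamma$ runs over $\CH^{(i+3)/2}(Y\times S)$. These subgroups are preserved by pull-backs. If $B$ is a curve and $h:B\to S$ is a morphism, the graph of $h$ shows that $h^*\alpha\in A^1(B)$.

The following lemma is contained in the proof of \cite[Proposition 1.1]{BO}.

\begin{lem}\label{defect}
For every curve $B$, one has $Z^4(B\times S)\simeq H^1(B,\Z/2)/A^1(B)$.
\end{lem}

\begin{proof}
The group $H^4(B\times S,\Z)$ is the direct sum of the $H^j(B,\Z)\otimes H^{4-j}(S,\Z)$ for $0\leq j\leq 2$. The summands with $j=0$ and $j=2$ are algebraic, and are killed by $\omega\mapsto\omega^*\alpha$. The summand with $j=1$ is torsion, hence consists of Hodge classes. It is mapped isomorphically onto $H^1(B,\Z/2)$ because $\alpha\smile\theta\neq0$.
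\end{proof}

\begin{defn}
The Enriques surface $S$ is \emph{isotropic} if, for every curve $C$ and every pair of morphisms $f_1,f_2:C\to S$, one has $f_1^*\alpha\smile f_2^*\alpha=0$ in $H^2(C,\Z/2)$.
\end{defn}

\begin{prop}\label{orthogonal}
If $S$ is isotropic, then $A^i(Y)$ and $A^{2d-i}(Y)$ are orthogonal for the cup product.
\end{prop}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be cycles on $Y\times S$ of codimensions $(i+3)/2$ and $(2d-i+3)/2$. The product $p_{12}^*\Gamma\cdot p_{13}^*\Gamma'$ has codimension $d+3$ in $Y\times S\times S$, so it is a $1$-cycle. Write its push-forward to $S\times S$ as $\sum_k n_kC_k$, where the $C_k$ are integral curves. Let $f_{k,1}$ and $f_{k,2}$ be the two maps from the normalization of $C_k$ to $S$. The projection formula gives, in $\Z/2$,
\begin{align*}
\deg(\Gamma^*\alpha\smile\Gamma'^*\alpha)
&=\deg\big([p_{12}^*\Gamma\cdot p_{13}^*\Gamma']\smile p_2^*\alpha\smile p_3^*\alpha\big)\\
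&=\sum_k n_k\deg(f_{k,1}^*\alpha\smile f_{k,2}^*\alpha).
\end{align*}
Each term of the last sum is zero.
\end{proof}

\begin{cor}\label{consequences}
Assume that $S$ is isotropic.
\begin{enumerate}[(i)]
\item If $B$ is a curve of genus $g$, then $Z^4(B\times S)\simeq(\Z/2)^r$ with $g\leq r\leq 2g$.
\item If $H^i(Y,\Z/2)\neq 0$ for some odd $i$, then $Y\times S$ carries a non-algebraic $2$-torsion class of degree $i+3$ or $2d-i+3$.
\end{enumerate}
\end{cor}

\begin{proof}
The cup product on $H^1(B,\Z/2)\simeq(\Z/2)^{2g}$ is non-degenerate. The subspace $A^1(B)$ is isotropic by Proposition \ref{orthogonal}, so it has dimension at most $g$. Assertion (i) now follows from Lemma \ref{defect}.

For (ii), let $\delta$ be the Bockstein map from cohomology with $\Z/2$ coefficients to integral cohomology. Its reduction modulo $2$ is $\Sq^1$. Choose $\gamma\in H^2(S,\Z/2)$ such that $\delta\gamma$ generates $H^3(S,\Z)$. For $\xi\in H^i(Y,\Z/2)$, the class $\omega_\xi=\delta(\xi\times\gamma)$ is $2$-torsion, and it reduces to $\Sq^1\xi\times\gamma+\xi\times\theta$. Hence $\omega_\xi^*\alpha=\xi$.

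By Poincar\'e duality, there are $\xi\in H^i(Y,\Z/2)$ and $\xi'\in H^{2d-i}(Y,\Z/2)$ with $\xi\smile\xi'\neq0$. By Proposition \ref{orthogonal}, the classes $\omega_\xi$ and $\omega_{\xi'}$ cannot both be algebraic.
\end{proof}

\begin{rem}
If $S$ is isotropic, the torsion class $\delta\gamma\times\delta\gamma\in H^6(S\times S,\Z)$ is not algebraic, since it pairs non-trivially with $\alpha\times\alpha$. Thus $S\times S$ fails the integral Hodge conjecture for $1$-cycles. This does not settle the question, raised in \cite{HN}, of whether it can fail in degree $4$ on such a square.
\end{rem}

\section{Reduction modulo 2}\label{sec2}

In this section, we use field isomorphisms $\C\simeq\Qb$ to view complex varieties as varieties over $\Qb$. We identify their Betti and \'etale cohomology rings with $\Z/2$ coefficients.

\begin{prop}\label{criterion}
Let $S$ be a complex Enriques surface, and fix an isomorphism $\C\simeq\Qb$. Suppose that there exist a projective $\Z_2$-scheme $\cX$, a finite \'etale double cover $\cY\to\cX$, and a morphism $\nu:S\to\cX_{\Qb}$ such that $\nu^*\cY$ is the K3 cover of $S$. Then $S$ is isotropic.
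\end{prop}

\begin{proof}
Let $a\in H^1(\cX,\Z/2)$ be the class of $\cY$, and let $f_1,f_2:C\to S$ be morphisms from a curve. The image $D$ of $(\nu f_1,\nu f_2)$ is a closed subvariety of $(\cX\times\cX)_{\Qb}$ of dimension at most $1$. It is defined over a finite extension $L$ of $\Q_2$. Let $R$ be the ring of integers of the maximal unramified extension of $L$. It is a henselian discrete valuation ring with residue field $k=\overline{\mathbb F}_2$.

Let $\cD$ be the Zariski closure of $D$ in $(\cX\times\cX)_R$. It is projective and flat over $R$, so its special fiber $\cD_k$ has dimension at most $1$. The Artin--Schreier sequence yields an exact sequence
$$H^1(\cD_k,\sO)\xrightarrow{\ \mathrm{Frob}-1\ }H^1(\cD_k,\sO)\longrightarrow H^2(\cD_k,\Z/2)\longrightarrow H^2(\cD_k,\sO)=0.$$
The first map is surjective, because $\mathrm{Frob}$ is a Frobenius-linear endomorphism of a finite-dimensional vector space over an algebraically closed field. Therefore $H^2(\cD_k,\Z/2)=0$. By proper base change \cite[VI, Corollary 2.7]{Milne}, we get $H^2(\cD,\Z/2)=0$.

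The class $f_1^*\alpha\smile f_2^*\alpha$ is the pull-back of $(p_1^*a\smile p_2^*a)|_{\cD}\in H^2(\cD,\Z/2)$ by the morphism of schemes $C\to\cD$. It is therefore zero.
\end{proof}

No regularity is required of $\cX$, which makes the criterion easy to check on equations. We use Horikawa's description of Enriques surfaces \cite[V.23 and VIII.18]{BHPV}.

Consider the $13$-dimensional space of polynomials $F=\sum a_{ij}x^iz^j$ with $0\leq i,j\leq 4$ and $i+j$ even. Call $F$ \emph{admissible} if it defines a curve of bidegree $(4,4)$ in $\bP^1\times\bP^1$ with at most simple singularities, and if $a_{00}a_{04}a_{40}a_{44}\neq0$. The double cover $X_F$ of $\bP^1\times\bP^1$ with equation $w^2=F(x,z)$ is then a K3 surface with at most rational double points, on which
$$\sigma(x,z,w)=(-x,-z,-w)$$
acts freely. The minimal resolution $S_F$ of $X_F/\sigma$ is an Enriques surface. Its K3 cover is the pull-back of $X_F\to X_F/\sigma$.

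Let $U$ be the open set of admissible polynomials defining a smooth curve. Let $\cM$ be the moduli space of Enriques surfaces, which is an irreducible variety of dimension $10$. Every Enriques surface without smooth rational curves is isomorphic to $S_F$ for some $F\in U$, so the morphism $U\to\cM$ is dominant.

\begin{prop}\label{model}
Let $F$ be admissible. Suppose that, for some isomorphism $\C\simeq\Qb$, the coefficients of $F$ lie in $\Z_2$ and $F\equiv(x^2-1)^2(z^2-1)^2\pmod{2^{10}}$. Then $S_F$ is isotropic.
\end{prop}

\begin{proof}
Set $x=1-2X$ and $z=1-2Z$, so that $(x,z)\mapsto(-x,-z)$ becomes $\tau(X,Z)=(1-X,1-Z)$. Let $G=(X^2-X)(Z^2-Z)$. Since $(x^2-1)(z^2-1)=16\,G$, the hypothesis gives
$$F=2^8(G^2+4H),$$
where $H\in\Z_2[X,Z]$ has degree at most $4$ in each variable. Both $G$ and $H$ are invariant under $\tau$.

View $X$ and $Z$ as affine coordinates on $\bP^1_{\Z_2}\times\bP^1_{\Z_2}$, and view $G$ and $H$ as sections of $\sO(2,2)$ and $\sO(4,4)$. Let $\cY$ be the hypersurface
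$$W^2+GW=H$$
in the total space of $\sO(2,2)$. It is finite over $\bP^1_{\Z_2}\times\bP^1_{\Z_2}$, hence projective over $\Z_2$. It carries the involution
$$\sigma(X,Z,W)=(1-X,\,1-Z,\,-W-G).$$
The substitution $w=16(2W+G)$ identifies $\cY_{\Qb}$ with $X_F$, compatibly with the involutions.

We claim that $\sigma$ has no fixed point in the special fiber of $\cY$. The equation $X=1-X$ has no solution in characteristic $2$, so the only fixed point of $\tau$ in the special fiber is $(\infty,\infty)$. A coordinate on the fiber of $\sO(2,2)$ at this point is $W'=W/X^2Z^2$. As $G/X^2Z^2$ takes the value $1$ there, $\sigma$ acts on this fiber by $W'\mapsto W'+1$. This proves the claim.

It follows that $\sigma$ acts freely on $\cY$, and that $\cY\to\cX=\cY/\sigma$ is a finite \'etale double cover of projective $\Z_2$-schemes. We conclude by applying Proposition \ref{criterion} to the resolution $\nu:S_F\to X_F/\sigma=\cX_{\Qb}$.
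\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The congruence shows that $a_{00}$, $a_{04}$, $a_{40}$ and $a_{44}$ are odd, so $F$ is admissible. Apply Proposition \ref{model} with any isomorphism $\C\simeq\Qb$, and then Corollary \ref{consequences}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that a very general Enriques surface is isomorphic to $S_F$ for some $F\in U$ whose $13$ coefficients are algebraically independent over $\Q$. For each of the countably many hypersurfaces $N\subset U$ defined over $\Q$, possibly reducible, the image of $U\setminus N$ contains a dense open subset of $\cM$. Let $m\in\cM$ lie in all these open subsets. The fiber of $U\to\cM$ over $m$ is contained in no $N$, hence in no finite union of them. Since $\C$ is uncountable, it is not contained in the union of all of them. This gives the required $F$.

Every residue class of $\Z_2$ modulo $2^{10}$ is uncountable. We may thus choose algebraically independent elements $b_{ij}\in\Z_2$ such that
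$$\textstyle\sum b_{ij}x^iz^j\equiv(x^2-1)^2(z^2-1)^2\pmod{2^{10}}.$$
The fields $\C$ and $\Qb$ are algebraically closed, and both have the cardinality of the continuum. Hence there is an isomorphism $\C\simeq\Qb$ sending $a_{ij}$ to $b_{ij}$ for all $i,j$. By Proposition \ref{model}, the surface $S_F$ is isotropic, and Corollary \ref{consequences}\,(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
We have just seen that $S$ is isotropic. By the universal coefficient theorem, the hypothesis on $Y$ means that $H^i(Y,\Z/2)\neq0$ for some odd $i$. Apply Corollary \ref{consequences}\,(ii).
\end{proof}

\section{Degenerations of exceptional curves}\label{sec3}

We now let $S$ be any complex Enriques surface. Let $\overline M_g$ be the Deligne--Mumford compactification of $M_g$, with $\overline M_1=\overline M_{1,1}$. A stable curve is \emph{of compact type} if its dual graph is a tree.

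\begin{prop}\label{compact}
The set $\Sigma_g(S)$ is a countable union of irreducible closed subvarieties of $M_g$. The closure in $\overline M_g$ of each of them contains only curves of compact type.
\end{prop}

\begin{proof}
Let $T$ be a connected component of the moduli space of curves of genus $g$ with level $4$ structure (and with a marked point if $g=1$). Let $\cB\to T$ be its universal family. The groups $H^1(\cB_t,\Z/2)$ are all identified with a fixed finite group $V$.

Since we work modulo $2$, each element of $A^1(\cB_t)$ has the form $\Gamma^*\alpha$ for a reduced, possibly reducible or empty, curve $\Gamma\subset\cB_t\times S$. The relative Hilbert scheme of curves in $\cB\times S\to T$ has countably many irreducible components. Each of them is proper over $T$, and the class $\Gamma^*\alpha\in V$ is constant on it. Consequently, for $\beta\in V$, the set $\{t\in T\mid \beta\in A^1(\cB_t)\}$ is a countable union of closed subvarieties. Intersect these sets over all $\beta\in V$, and take the image by the finite surjection $T\to M_g$. By Lemma \ref{defect}, the result is $\Sigma_g(S)$. This proves the first assertion.

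Suppose that the second assertion fails. Then there are a smooth connected quasi-projective curve $\Delta$, a point $0\in\Delta$, and a family of stable curves $\cB\to\Delta$ such that $\cB_0$ is not of compact type and all other fibers belong to $\Sigma_g(S)$. Choose $t\in\Delta\setminus\{0\}$ such that every component of the relative Hilbert scheme of $\cB\times S\to\Delta$ that meets the fiber over $t$ dominates $\Delta$. Choose curves $\Gamma_1,\dots,\Gamma_{2g}\subset\cB_t\times S$ such that the $\Gamma_j^*\alpha$ form a basis of $H^1(\cB_t,\Z/2)$.

After replacing $\Delta$ by a finite cover, and $0$ and $t$ by preimages, we may assume that the $\Gamma_j$ extend to flat families over $\Delta$. Replace $\cB$ by its minimal resolution. This inserts chains of rational curves at some nodes of the singular fibers, so $\cB_0$ is still a nodal curve whose dual graph has first Betti number $h>0$. We obtain cycles $\widetilde\Gamma_j\in\CH^2(\cB\times S)$ extending the $\Gamma_j$. The classes $\widetilde\Gamma_j^*\alpha\in H^1(\cB,\Z/2)$ restrict to a basis of $H^1(\cB_t,\Z/2)$, hence to a basis of $H^1(\cB_u,\Z/2)$ for every smooth fiber $\cB_u$.

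The preimage in $\cB$ of a small disc around $0$ retracts onto $\cB_0$. For $u$ in this disc, the restriction map $H^1(\cB,\Z/2)\to H^1(\cB_u,\Z/2)$ therefore factors through $H^1(\cB_0,\Z/2)$. The latter space has dimension $2g-h<2g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}\,(i)]
If $g=1$, the subvarieties in Proposition \ref{compact} are points, because the nodal cubic is not of compact type. If $g\geq2$, a complete subvariety of the moduli space of stable curves of compact type has codimension at least $g$, by a theorem of S.~Diaz \cite{SDiaz} (see also \cite[\S 8]{KS}).
\end{proof}

\begin{rem}\label{dimension}
For $g\geq3$, Keel and Sadun \cite[Corollary 1.2.1]{KS} exclude complete subvarieties of codimension exactly $g$, so the codimension in Theorem \ref{exceptional}\,(i) is then at least $g+1$. Moreover, for $g\leq 15$, complete subvarieties of the moduli space of principally polarized abelian $g$-folds have dimension at most $g-1$ \cite[Theorem B]{GMST}. By Proposition \ref{compact} and the Torelli theorem, every subvariety in the above decomposition of $\Sigma_g(S)$ has dimension at most $g-1$ in this range. We do not know whether this bound is attained for some $g\geq 3$.
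\end{rem}

\section{Families of products satisfying the conjecture}\label{sec4}

It remains to construct algebraic classes. We keep the notation of Section \ref{sec2}, and we identify $H^1(B,\Z/2)$ with a subgroup of $\C(B)^*/\C(B)^{*2}$.

\begin{lem}\label{equivariant}
Let $F$ be admissible and let $B$ be a curve. Let $B'\to B$ be the double cover obtained by extracting a square root of a non-square $\varphi\in\C(B)^*$. Suppose that there is a non-constant rational map $B'\dashrightarrow X_F$ that intertwines the covering involution with $\sigma$. Then the class of $\varphi$ is a non-zero element of $A^1(B)$, for the surface $S=S_F$.
\end{lem}

\begin{proof}
The rational map extends to a morphism, which induces a morphism $B\to X_F/\sigma$. The cover $B'\to B$ is the pull-back of the \'etale cover $X_F\to X_F/\sigma$. Being non-constant, the morphism $B\to X_F/\sigma$ lifts to $h:B\to S_F$, and the class of $\varphi$ is $h^*\alpha$.
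\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}\,(ii)]
For $F\in U$, write $F(0,z)=az^4+bz^2+c$, where $ac\neq0$. Let $U'\subset U$ be the dense open subset where $b^2\neq4ac$. For $F\in U'$, consider the elliptic curve
$$E_F:\ y^2=u(au^2+bu+c).$$
Lemma \ref{equivariant} applies to $\varphi=u$ and to the map $(x,z,w)=(0,\sqrt u,\,y/\sqrt u)$. Hence $A^1(E_F)\neq0$ for the surface $S_F$.

Let $\rho=e^{2\pi i/3}$ and $E=\C/(\Z+\Z\rho)$. Suppose that there is an isogeny $E\to E_F$ of odd degree. It induces an isomorphism on $H^1(-,\Z/2)$, so $A^1(E)\neq0$. Multiplication by $\rho$ permutes the three non-zero elements of $H^1(E,\Z/2)$ cyclically. Thus $A^1(E)=H^1(E,\Z/2)$, and $E\in\Sigma_1(S_F)$ by Lemma \ref{defect}.

For $l,m$ odd and positive and $n\in\Z$, the elliptic curve with period $(m\rho+n)/l$ is related to $E$ by an isogeny of odd degree $lm$. These periods are dense in the upper half-plane, so the corresponding $j$-invariants are dense in $\C$. The function $F\mapsto j(E_F)$ on $U'$ is holomorphic and non-constant, hence open. It follows that the $F$ with $E\in\Sigma_1(S_F)$ are dense in $U'$. Since $U'\to\cM$ is dominant, their images are dense in $\cM$.
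\end{proof}

\begin{rem}
For very general $F$, the first paragraph of this proof and Theorem \ref{main} give $Z^4(E_F\times S_F)\simeq\Z/2$. The lower bound $r\geq g$ is therefore attained for $g=1$.
\end{rem}

To obtain a positive-dimensional family, we exhibit a pencil of curves of genus $2$ on an Enriques surface in which the same curve occurs several times, with four independent double covers.

\begin{proof}[Proof of Theorem \ref{exceptional}\,(iii)]
Set $p(z)=6z^4+8z^2+3$ and $q(z)=12z^4+12z^2+4$, and let
$$F=(x^2+1)\big(p(z)\,x^2+q(z)\big).$$
We check that $F$ is admissible. The coefficients $a_{00},a_{04},a_{40},a_{44}$ are $4,12,3,6$. The polynomials $p$ and $q$ have simple roots. They have no common root, since $2p-q=4z^2+2$ and $p=1/2$ when $z^2=-1/2$. The curve $p(z)x^2+q(z)=0$ of bidegree $(2,4)$ is therefore smooth. It meets each of the two lines $x^2=-1$ transversally, because $q-p=6z^4+4z^2+1$ has four distinct roots. Thus the curve $F=0$ has only nodes. We take $S=S_F$.

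Let $f(v)=3v^4-8v^3+6v^2$. Its derivative is $12v(v-1)^2$, so its critical values are $0$ and $1$. For $s\neq0,1$, the equation $f(v)=s$ has four distinct roots $r_1,\dots,r_4$, all different from $0$ and $1$. The equation $y^2=v(f(v)-s)$ then defines a curve $B_s$ of genus $2$.

Let $r$ be one of these roots, and choose $t\neq 0$ with $t^2=(r-1)/r$. On the double cover of $B_s$ defined by $x^2=(v-r)/r$, set $z=t/x$. Substituting $v=r(1+x^2)$ and $1/r=1-t^2$ in the Taylor expansion of $f$ at $r$, we find
\begin{align*}
f(v)-s&=r^4x^2\big(3x^6+(4+8t^2)x^4+(12t^2+6t^4)x^2+12t^4\big)\\
&=r^4x^6\big(p(z)\,x^2+q(z)\big).
\end{align*}
Multiplying by $v=r(1+x^2)$ yields
$$y^2=r^5x^6F(x,z).$$
Fix a square root of $r^5$, and set $w=y/(r^{5/2}x^3)$. Then $w^2=F(x,z)$, and the covering involution changes the signs of $x$, $z$ and $w$. By Lemma \ref{equivariant}, the class of $v-r$ belongs to $A^1(B_s)$.

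An element of $\C(v)^*$ is a square in $\C(B_s)$ only if it is a square, or $y^2$ times a square, in $\C(v)$. Since $y^2=3v\prod_i(v-r_i)$, the four classes $v-r_i$ are linearly independent. They therefore span $H^1(B_s,\Z/2)$, and Lemma \ref{defect} shows that $B_s\in\Sigma_2(S)$.

Finally, as $s\to0$, two of the $r_i$ tend to $0$ while the other two tend to the roots of $3v^2-8v+6$. Hence one of the cross-ratios $r_i/r_j$ of the branch points $0,\infty,r_i,r_j$ tends to $0$. So the family $(B_s)$ is not constant in moduli.
\end{proof}

\begin{thebibliography}{GMST24}

\bibitem[Ale26]{Alexandrou} T.~Alexandrou, \emph{A surface with representable $\CH_0$-group but no universal zero-cycle}, arXiv:2602.13435.

\bibitem[AZ25]{AZ} T.~Alexandrou and L.~Zhou, \emph{Torsion higher Chow cycles modulo $\ell$}, arXiv:2503.20004.

\bibitem[AH62]{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

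\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BO20]{BO} O.~Benoist and J.~C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. \textbf{95} (2020), 27--35.

\bibitem[BE96]{BE} S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996), 303--314.

\bibitem[CT18]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, arXiv:1802.04372.

\bibitem[Dia22]{HDiaz} H.~A. Diaz, \emph{On the integral Hodge conjecture for varieties with trivial Chow group}, arXiv:2204.13818.

\bibitem[Dia87]{SDiaz} S.~Diaz, \emph{Complete subvarieties of the moduli space of smooth curves}, in Algebraic geometry, Bowdoin 1985, Amer. Math. Soc., 1987, 77--81.

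\bibitem[GMST24]{GMST} S.~Grushevsky, G.~Mondello, R.~Salvati Manni and J.~Tsimerman, \emph{Compact subvarieties of the moduli space of complex abelian varieties}, arXiv:2404.06009.

\bibitem[HN26]{HN} J.~Huryn and W.~C. Newman, \emph{On the torsion in the Chow motive of an Enriques surface}, arXiv:2609.04360.

\bibitem[KS03]{KS} S.~Keel and L.~Sadun, \emph{Oort's conjecture for $A_g\otimes\C$}, J. Amer. Math. Soc. \textbf{16} (2003), 887--900.

\bibitem[Kok23]{Kok} K.~Kok, \emph{On the failure of the integral Hodge/Tate conjecture for products with projective hypersurfaces}, arXiv:2305.08961.

\bibitem[Kol92]{Kollar} J.~Koll\'ar, \emph{Trento examples}, in Classification of irregular varieties, Lecture Notes in Math. \textbf{1515}, Springer, 1992.

\bibitem[Mil80]{Milne} J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Sch20]{Schreieder} S.~Schreieder, \emph{Infinite torsion in Griffiths groups}, arXiv:2011.15047.

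\bibitem[She19]{Shen} M.~Shen, \emph{Vanishing cycles under base change and the integral Hodge conjecture}, arXiv:1901.07091.

\bibitem[Voi06]{Voisin} C.~Voisin, \emph{On integral Hodge classes on uniruled or Calabi--Yau threefolds}, in Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. \textbf{45} (2006), 43--73.

\end{thebibliography}

\end{document}
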